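# The Weak Threshold Density of Almost All Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonzero real polynomial weakly represents a Boolean function if it has the sign of the function wherever it does not vanish. We determine how many monomials this requires for almost all functions of $n$ variables, a problem raised by Saks in 1993. The previous lower and upper bounds were of order $2^{n/2}/\sqrt n$ and $2^n/n$. We prove that the answer is exactly $2^{n-\lfloor\log_2(n\log_2 n)\rfloor}$ for all $n$ outside a set of density zero, and is within a factor $2$ of this value for the remaining $n$. The indicator function of a subspace attains this value.

## 1. Introduction

In their study of voting polynomials [1], Aspnes, Beigel, Furst and Rudich considered two ways of representing a function $f:\{\pm1\}^n\to\{\pm1\}$ by a real multilinear polynomial $p$. The representation is *strong* if $f(x)p(x)>0$ for all $x$. It is *weak* if
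$$p\not\equiv0\qquad\text{and}\qquad f(x)p(x)\ge0\quad\text{for all }x.$$
The *weak density* $\operatorname{dns}^w(f)$ is the least number of monomials in a weak representation.

The two notions are dual: $f$ has a weak representation on a set of monomials exactly when it has no strong representation on the complementary set. Weak representations are therefore the certificates behind lower bounds for polynomial threshold functions. The weak density counts how many monomials must be forbidden before $f$ ceases to be the sign of a polynomial.

Saks [15] raised the problem of estimating $\operatorname{dns}^w(f)$ for almost all $f$. He recorded a lower bound of order $2^{n/2}/\sqrt n$ and asked whether a constant fraction of all monomials is needed. O'Donnell and Servedio [13] showed that it is not. They proved the upper bound $(2/n)2^n$ for almost all functions, and $o(2^n)$ for every function. To our knowledge, the exponential gap between these bounds has remained open. The usual counting argument does not close it, because a polynomial that vanishes at most points weakly represents a very large number of functions.

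We close this gap. For all $n$ outside a set of natural density zero, almost every Boolean function satisfies
$$\operatorname{dns}^w(f)=2^{\,n-\lfloor\log_2(n\log_2n)\rfloor}.$$
For the exceptional $n$, where $n\log_2 n$ lies just below a power of two, the weak density lies between this value and half of it. In particular it has order $2^n/(n\log n)$ for all $n$. The precise statement is Theorem 3.5. We do not determine the maximum of $\operatorname{dns}^w(f)$ over all $f$.

Our starting point is the argument of Błasiok, Lopatto, Luh, Marcinek and Rao [3] on subsampled Walsh matrices. They use the fact that indicators of subspaces of $\mathbb F_2^n$ are Fourier-sparse. A second moment computation shows that subspaces are so numerous that one of them misses a surprisingly large random set. Here the same idea gives a subspace of size about $n\log_2 n$ on which $f$ is constant. This size is outside the range treated in [3], so we include the computation. At density $1/2$ it goes back to Green's work on cliques in random Cayley graphs [9], for which Mrazović [12] proved an analogous one-point concentration.

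Most of our work goes into showing that no other polynomial does better. Burstein, Iosevich and Krause [4] recently proved that the bound of [3] for the restricted isometry property is sharp up to a constant. We need a different argument, since our constraints are signs at all points and we cannot lose a constant factor. We distinguish two cases according to the additive energy of the support of $p$. If the energy is small, almost all of the support and its signs can be guessed from few bits. If the energy is large, the support has too many points in a low-dimensional affine subspace.

Several tools in this argument come from elsewhere. Hashing by a random linear map is used in [8]. Reading off locations from sign changes is the method of Goldreich and Levin [7] and of sparse Walsh transforms [16]. Imposing random zeros to count words of low weight is Karger's contraction argument [10], as adapted to codes in [11].

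## 2. Preliminaries

All logarithms written $\log$ are to base $2$. We identify the cube with $G=\mathbb F_2^n$, so that the monomials become the characters $\chi_w(x)=(-1)^{\langle w,x\rangle}$. For $g:\mathbb F_2^j\to\mathbb R$, put
$$\hat g(w)=\sum_z g(z)\chi_w(z),\qquad \delta(g)=2^{-j}\,|\{w:\hat g(w)\ne0\}|.$$
A polynomial $p$ on $G$ thus has $2^n\delta(p)$ monomials. If $V$ is a subspace, then $\widehat{1_V}=|V|\,1_{V^\perp}$, and so $\delta(1_V)=1/|V|$. A *flat* is an affine subspace, and $\operatorname{sgn}$ takes values in $\{0,\pm1\}$.

We need the uncertainty principle [6] in a form rounded to powers of two. The halving proof is standard; compare [5].

**Lemma 2.1.** *Let $d\ge0$ be an integer. If $g\ne0$ and $|\operatorname{supp}g|<2^{d+1}$, then $\delta(g)\ge2^{-d}$.*

*Proof.* If the support is a single point, then $\delta(g)=1$. This covers $d=0$. Otherwise some $\chi_w$ is nonconstant on the support. For one choice of sign, $g'=(1\pm\chi_w)g$ is nonzero and has fewer than $2^d$ points in its support. Since $\delta(g')\le2\delta(g)$, induction on $d$ completes the proof. ∎

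**Lemma 2.2.** *For $0<\alpha\le1/2$, the functions $g$ on $\mathbb F_2^j$ with $\delta(g)\le\alpha$ have at most $(2e^2/\alpha^2)^{\alpha2^j}$ distinct patterns $\operatorname{sgn}g$.*

*Proof.* Let $F(R,k)$ be the largest number of sign vectors of $R$ linear forms on $\mathbb R^k$. A new nonzero form splits only those cells that meet its kernel, each into at most three parts. Hence $F(R,k)\le F(R-1,k)+2F(R-1,k-1)$, which gives $F(R,k)\le\sum_{i\le k}2^i\binom Ri$.

Take $R=2^j$ and $k=\lfloor\alpha R\rfloor$. Multiply by the $\binom Rk$ choices of characters, and use $\sum_{i\le k}\binom Ri\le(e/\alpha)^{\alpha R}$. ∎

The *energy* of a set $A$ is
$$\mathcal E(A)=|\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2+a_3+a_4=0\}|=\mathbb E_w\,\widehat{1_A}(w)^4 .$$
We use the following standard combination of the theorems of Balog and Szemerédi [2] and Ruzsa [14].

**Lemma 2.3.** *For every $\eta>0$ there is $c>0$, independent of $n$, with the following property. If $A\subseteq G$ is nonempty and $\mathcal E(A)\ge\eta|A|^3$, then some flat $V$ satisfies $|V|\le|A|$ and $|A\cap V|\ge c|A|$.*

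Next we describe hashing. Given $p:G\to\mathbb R$, we always write $S=\operatorname{supp}p$ and $s=|S|$. For a linear map $\pi:G\to\mathbb F_2^j$ and $\gamma\in G$, define
$$p_\gamma(z)=\sum_{x:\ \pi x=z}p(x)\chi_\gamma(x).$$
We allow $j>n$. Call $x\in G$ *clean* if no $y\in S\setminus\{x\}$ has $\pi y=\pi x$.

**Lemma 2.4.** *The function $p_\gamma$ is supported on $\pi(S)$, and the following hold.*

1. *If $x$ is clean, then $p_\gamma(\pi x)=p(x)\chi_\gamma(x)$.*
2. *For every $\pi$ and uniform $\gamma$, we have $\mathbb E\,\delta(p_\gamma)=\delta(p)$.*
3. *For uniform $\pi$, a given point is unclean with probability at most $s2^{-j}$.*

*Proof.* The statement on the support and item 1 follow from the definition. Item 2 follows from $\widehat{p_\gamma}(w)=\hat p(\gamma+\pi^{\mathsf T}w)$. Item 3 is a union bound over $y\in S$. ∎

We will phrase our union bounds in terms of guessing. A *guess* is a random vector $\xi\in\{0,\pm1\}^G$, and $|\xi|$ is the size of its support. It is *correct* for $p$ if $\xi=\operatorname{sgn}p$ on the support of $\xi$.

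**Lemma 2.5.** *Let $\mathcal P$ be a family of polynomials, and let $\xi$ be a guess whose distribution does not depend on the member of $\mathcal P$. Suppose that for each $p\in\mathcal P$ there is a number $a$ such that*
$$\mathbb P(\xi\text{ is correct for }p\text{ and }|\xi|\ge a)\ge2^{b-a}.$$
*Then a uniformly random $f$ has a weak representation in $\mathcal P$ with probability at most $2^{-b}$.*

*Proof.* Let $Y(f)=\mathbb E_\xi\big[2^{|\xi|}\,1\{f=\xi\text{ on }\operatorname{supp}\xi\}\big]$. Then $\mathbb E_fY=1$. If $p\in\mathcal P$ weakly represents $f$, every guess that is correct for $p$ agrees with $f$ on its support, so $Y(f)\ge2^b$. Apply Markov's inequality. ∎

The last lemma is where small energy is used. On a subspace of size $s$, random characters behave like coupons, so it takes $s$ of them to reduce the codimension of their span by a factor $e$. On a set of small energy the decay is much faster.

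**Lemma 2.6.** *For every $\beta\in(0,1)$ there is $\eta_0>0$ such that the following holds for all large $n$ and all $s\ge n$. Let $Z\subseteq\mathbb F_2^j$ satisfy $|Z|\le s$ and $\mathcal E(Z)\le\eta_0s^3$. Let $w_1,\dots,w_m\in\mathbb F_2^j$ be independent and uniform, where $m=2\lceil2\beta s\ln n\rceil$. Then the space*
$$W=\{u:\operatorname{supp}u\subseteq Z,\ \hat u(w_1)=\dots=\hat u(w_m)=0\}$$
*satisfies $\mathbb E\dim W\le2s/n^2$.*

*Proof.* Let $v_w\in\mathbb R^Z$ be the restriction of $\chi_w$, and let $a(w)=\widehat{1_Z}(w)$. For uniform $w$,
$$\mathbb E\,v_wv_w^{\mathsf T}=I,\qquad \mathbb E\,a(w)v_w=v_0,\qquad \mathbb E\,a^2\le s,\qquad \mathbb E\,a^4\le\eta_0s^3 .$$
The vector $X=a(w)v_w-v_0$ has mean zero, with $\mathbb E\|X\|^2\le s^2$ and $\mathbb E\|X\|^4\le16\eta_0s^5$. Its covariance matrix is at most $\mathbb E\,a(w)^2v_wv_w^{\mathsf T}$ in the positive semidefinite order. Comparing Frobenius norms and applying Cauchy–Schwarz, we find that an independent copy $X'$ satisfies
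$$\mathbb E\langle X,X'\rangle^2\le\mathbb E\,a(w)^2a(w')^2a(w+w')^2\le\mathbb E a^2\cdot\mathbb E a^4\le\eta_0s^4 .$$

Let $Y$ be the average of $t=\lceil2s/\beta\rceil$ independent copies of $X$. Then $\mathbb E\|Y\|^2\le\beta s/2$, and
$$\operatorname{Var}\|Y\|^2\le t^{-3}\,\mathbb E\|X\|^4+2t^{-2}\,\mathbb E\langle X,X'\rangle^2\le18\eta_0s^2 .$$
The vector $v_0+Y$ lies in the span of the $t$ sampled vectors $v_w$. By Chebyshev's inequality, the squared distance from $v_0$ to this span exceeds $\beta s$ with probability at most $72\eta_0/\beta^2$. Choose $\eta_0$ so that this quantity equals $e^{-4/\beta^2}$.

Let $h_\ell$ be the squared distance from $v_0$ to the span of $v_{w_1},\dots,v_{w_\ell}$. For large $n$, the first $m/2$ samples contain at least $\frac12\beta^2\ln n$ disjoint blocks of length $t$. The blocks are independent, so
$$\mathbb P(h_\ell>\beta s)\le n^{-2}\qquad(m/2\le\ell\le m).$$

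Let $\kappa_\ell$ be the expected codimension of the same span. Multiplying all vectors by $\chi_{w_{\ell+1}}$ shows that the squared distance from $v_{w_{\ell+1}}$ to the span has the same law as $h_\ell$. Together with $\mathbb E\,v_wv_w^{\mathsf T}=I$, this gives
$$\kappa_\ell=\mathbb E\,h_\ell,\qquad \kappa_\ell-\kappa_{\ell+1}=\mathbb P(h_\ell>0).$$
Since $h_\ell\le s$, we get $\kappa_\ell\le\beta s(\kappa_\ell-\kappa_{\ell+1})+s/n^2$ for $m/2\le\ell<m$. Equivalently,
$$\kappa_{\ell+1}-\frac s{n^2}\le\Big(1-\frac1{\beta s}\Big)\Big(\kappa_\ell-\frac s{n^2}\Big).$$
Iterating $m/2$ times gives $\mathbb E\dim W=\kappa_m\le2s/n^2$. ∎

## 3. Main Result

From now on $f:G\to\{\pm1\}$ is uniformly random and $n\to\infty$. We first prove the two bounds from which the exact value follows.

**Theorem 3.1.**

*(a) If $d=\lfloor\log(n\log n)\rfloor$, then $\operatorname{dns}^w(f)\le2^{n-d}$ with probability $1-o(1)$.*

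*(b) Fix $\varepsilon\in(0,1]$. If $d$ is an integer with $2^{d+1}\ge(1+\varepsilon)n\log n$, then $\operatorname{dns}^w(f)\ge2^{n-d}$ with probability at least $1-2^{-\Omega_\varepsilon(n\log n)}$.*

*Proof of (a).* For a subspace $V$ of dimension $d$, let $X_V$ indicate that $f$ is constant on $V$, and let $X=\sum_VX_V$. If $X_V=1$, then $f(0)1_V$ is a weak representation with $2^{n-d}$ monomials. It therefore suffices to show that $\mathbb P(X=0)=o(1)$.

If $\dim(V\cap V')=i$, then $\mathbb E\,X_VX_{V'}=2^{2^i-1}(\mathbb E X_V)^2$. In particular, pairs with $i=0$ are uncorrelated. A fixed $V$ has at most $2^{id}$ subspaces of dimension $i$, and each lies in a uniformly random $V'$ with probability at most $2^{-i(n-d)}$. Hence
$$\mathbb P(X=0)\le\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\sum_{i=1}^d2^{\,2^i-i(n-2d)} .$$
For large $n$ we have $d\ge\log n+1$, so $2^i/i\le2^d/d\le n-n/d$. The sum is then at most $\sum_{i\ge1}2^{-i(n/d-2d)}=o(1)$. ∎

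*Proof of (b).* Put $\Delta=2/(n\log n)$. We must rule out the nonzero polynomials with $\delta(p)<2^{-d}$. Each of them has $\delta(p)\le\Delta$ and, by Lemma 2.1, $s\ge2^{d+1}\ge n\log n$.

For $n\log n\le s\le2^n$, let $\mathcal P_s$ be the family of polynomials with support size $s$ and $\delta(p)\le\Delta$. All terms $o(s)$ below are uniform in $s$. In the next two claims we choose $j$ with
$$s\sqrt n\le2^j<2s\sqrt n .$$
Let $\mathcal L$ be the list of sign patterns of functions $g$ on $\mathbb F_2^j$ with $\delta(g)\le10\Delta$. By Lemma 2.2,
$$|\mathcal L|\le2^{O(s/\sqrt n)}=2^{o(s)}.$$
Whenever a guessing procedure produces inconsistent data, it outputs $\xi=0$.

We say that $p$ is *$c$-clustered* if some flat $U$ satisfies
$$|U|\le s/c\qquad\text{and}\qquad|S\cap U|\ge n(\dim U+1)+cs .$$

**Claim 3.2.** *Fix $c>0$. The probability that some $c$-clustered $p\in\mathcal P_s$ weakly represents $f$ is at most $2^{-cs+o(s)}$.*

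*Proof.* We construct a guess, and analyze it for a fixed $p$ with its flat $U$.

Choose $r\in\{0,\dots,n\}$ uniformly, and take the affine span of $r+1$ uniform points. This span equals $U$ with probability at least $2^{-n(\dim U+1)}/(n+1)$.

Next choose $\pi$ and $\gamma$ uniformly, and let $B$ be the set of unclean points of $U$. By Lemma 2.4 and Markov's inequality, with probability at least $4/5$,
$$\delta(p_\gamma)\le10\Delta\qquad\text{and}\qquad|B|\le10|U|/\sqrt n .$$
Guess $\operatorname{sgn}p_\gamma$ uniformly from $\mathcal L$. Guess $B$ uniformly from the subsets of the chosen flat that obey this size bound. Given the preceding events, both guesses are right with probability $2^{-o(s)}$.

Output $\xi(x)=\chi_\gamma(x)\operatorname{sgn}p_\gamma(\pi x)$ on $U\setminus B$, and $0$ elsewhere. If all steps succeed, then $\xi$ is correct and $|\xi|\ge|S\cap U|-o(s)$. The overall probability of success is at least $2^{-n(\dim U+1)-o(s)}$, so Lemma 2.5 applies with $b=cs-o(s)$. ∎

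**Claim 3.3.** *There is an absolute constant $\eta>0$ such that, for large $n$, the probability that some $p\in\mathcal P_s$ with $\mathcal E(S)\le\eta s^3$ weakly represents $f$ is at most $2^{-s/2}$.*

*Proof.* Let $\beta=1/2000$, take $\eta_0$ and $m$ from Lemma 2.6, and put $\eta=\eta_0/20$. For large $n$ we have $m\le4\beta s\log n$, so
$$n\Delta m\le8\beta s.\tag{1}$$

Choose $\pi$ and $\gamma$ uniformly. Let $e_0=0$, and let $e_1,\dots,e_n$ be the standard basis of $G$. Write
$$u_i=p_{\gamma+e_i},\qquad\delta_i=\delta(u_i),\qquad Z=\pi(S),$$
and let $Z^*$ be the image of the clean points of $S$. If $z=\pi x$ for such a point $x$, then
$$u_0(z)=p(x)\chi_\gamma(x)\ne0,\qquad u_i(z)=(-1)^{x_i}u_0(z).\tag{2}$$
Thus the ratios $u_i/u_0$ on $Z^*$ reveal the clean points of $S$, and $\operatorname{sgn}u_0$ then reveals their signs. We guess these data in three steps.

*Step 1: the hashed support.* A quadruple in $S$ with nonzero sum is mapped to one with zero sum with probability $2^{-j}$. Hence $\mathbb E\,\mathcal E(Z)\le\mathcal E(S)+s^42^{-j}\le\eta_0s^3/10$ for large $n$. By Lemma 2.4 and Markov's inequality, with probability at least $3/5$ we have
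$$\delta_0\le10\Delta,\qquad\sum_{i=1}^n\delta_i\le10n\Delta,\qquad\mathcal E(Z)\le\eta_0s^3,$$
and at most $10s/\sqrt n$ points of $S$ are unclean. Fix such $\pi$ and $\gamma$.

Guess $\operatorname{sgn}u_0$ from $\mathcal L$. Guess $Z\setminus Z^*$ from the $2^{O(s\log n/\sqrt n)}$ subsets of $\mathbb F_2^j$ of size at most $10s/\sqrt n$. Both guesses are right with probability $2^{-o(s)}$. They determine $Z$ and $Z^*$, because $Z^*\subseteq\operatorname{supp}u_0\subseteq Z$.

*Step 2: small spaces containing the $u_i$.* For each $i=0,\dots,n$, draw $m$ fresh uniform frequencies. Let $W_i$ be the space of functions supported on $Z$ whose transforms vanish at these frequencies.

We have $\sum_{i=0}^n\delta_i\le20n\Delta\le1/2$ for large $n$. The event that $u_i\in W_i$ for all $i$ therefore has probability
$$\prod_{i=0}^n(1-\delta_i)^m\ge2^{-40n\Delta m}.$$

Condition on this event. The conditioned frequencies for $W_i$ can be generated by drawing uniform ones and redrawing those at which $\hat u_i\ne0$. On average $\delta_im$ of them are redrawn, and each changes the dimension by at most one. By Lemma 2.6, the conditional expectation of $\dim W_i$ is at most $2s/n^2+\delta_im$. So with conditional probability at least $1/2$,
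$$\sum_{i=1}^n(\dim W_0+\dim W_i)\le8s/n+40n\Delta m.\tag{3}$$

*Step 3: the ratios.* For each $i\ge1$, start with the space $F=W_0\times W_i$ of pairs $(u,u')$, and go through the points $z\in Z^*$ in a fixed order.

- If for some sign $\sigma$ the equation $u'(z)=\sigma u(z)$ holds on all of $F$, record $\sigma$.
- Otherwise choose $\sigma$ by a fair coin, record it, and restrict $F$ by this equation.

As long as the recorded signs are right, $(u_0,u_i)\in F$. By (2), every sign recorded without a coin is then right as well. Each coin lowers $\dim F$ by one. Hence all ratios $u_i/u_0$ on $Z^*$ are found with probability at least $2^{-\dim W_0-\dim W_i}$.

Finally, use (2) to output the clean points of $S$ with their signs. By (3) and (1), all three steps succeed with probability at least
$$2^{-80n\Delta m-o(s)}\ge2^{-0.32s-o(s)}.$$
In that case the guess is correct and $|\xi|\ge s-o(s)$. Lemma 2.5 applies with $b=s/2$. ∎

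It remains to show that these two claims cover all cases. For small supports this rests on the following deterministic statement, which localizes Lemma 2.1 to a flat.

**Claim 3.4.** *For all $\rho\ge1$ and $\theta>0$ there is $D=D(\rho,\theta)$ with the following property. If $p\ne0$, $s\,\delta(p)\le\rho$ and $\delta(p)<2^{-d}$, then some flat $U$ satisfies $|U|\le Ds$ and $|S\cap U|\ge2^{d+1}-\theta s$.*

*Proof.* We first show that there is $c_\rho>0$ such that every nonempty $A\subseteq S$ satisfies
$$\mathcal E(A)\ge c_\rho|A|^4/s.\tag{4}$$
This time choose $j$ with $20s\le2^j<40s$, and take $\pi$ and $\gamma$ uniformly. For $w\ne0$ the vector $\pi^{\mathsf T}w$ is uniform in $G$. By Lemma 2.4 and Markov's inequality, each of the following fails with probability at most $1/10$:

- $p_\gamma$ has at most $k=400\rho$ nonzero Fourier coefficients;
- at least half of the points of $A$ are clean;
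- $\sum_{w\ne0}\widehat{1_A}(\pi^{\mathsf T}w)^4\le400s\,\mathcal E(A)$.

Fix $\pi$ and $\gamma$ for which all three hold. The indicator of $\operatorname{supp}p_\gamma$ is a function of at most $k$ characters. It therefore equals $\sum_wc_w\chi_w$ with at most $2^k$ terms, where $|c_w|\le1$ and $c_0\le s2^{-j}\le1/20$. Summing its values at $\pi x$ over $x\in A$ gives
$$\frac{|A|}2\le\frac{|A|}{20}+2^k\max_{w\ne0}|\widehat{1_A}(\pi^{\mathsf T}w)| .$$
The maximum is thus at least $2^{-k-2}|A|$, and the third property yields (4).

Next we cover most of $S$ by flats. By (4) and Lemma 2.3, there is a flat $V_1$ with $|V_1|\le s$ and $|S\cap V_1|\ge c_1s$, where $c_1>0$ depends only on $\rho$. Decreasing $\theta$ if necessary, we may assume $\theta<c_1$.

While more than $\theta s/2$ points of $S$ are uncovered, apply (4) and Lemma 2.3 to the uncovered set. Each application covers $\Omega_{\rho,\theta}(s)$ new points. We obtain $t=O_{\rho,\theta}(1)$ flats $V_1,\dots,V_t$, each of size at most $s$, which cover all but at most $\theta s/2$ points of $S$.

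Let $q=\lceil\log(2t/\theta)\rceil$, and write $\vec V$ for the linear subspace parallel to a flat $V$. Start with $U=V_1$. While some $V_i\not\subseteq U$ has
$$\dim(\vec U+\vec V_i)-\dim\vec U<tq,$$
replace $U$ by the affine span of $U\cup V_i$. There are fewer than $t$ such steps, and each adds at most $tq$ dimensions. The final flat therefore has $|U|\le2^{t^2q}s$.

For each remaining $V_i\not\subseteq U$, the space $\vec V_i$ has dimension at least $tq$ modulo $\vec U$. We can thus greedily choose $q$ vectors from each of these spaces so that all the chosen vectors are linearly independent modulo $\vec U$. Now let $\pi$ be the quotient map by their span. It is injective on $U$, and it shrinks each remaining $V_i$ by a factor of at least $2^q$. Consequently
$$|\pi(S\setminus U)|\le\theta s/2+t2^{-q}s\le\theta s<|S\cap U| .$$

It follows that some point of $S\cap U$ is clean for this $\pi$, so $p_\gamma\ne0$ for every $\gamma$. By Lemma 2.4, some $\gamma$ has $\delta(p_\gamma)\le\delta(p)<2^{-d}$. Lemma 2.1 now gives
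$$2^{d+1}\le|\operatorname{supp}p_\gamma|\le|\pi(S)|\le|S\cap U|+\theta s.\qquad∎$$

We now finish the proof of (b). Let $p\ne0$ satisfy $\delta(p)<2^{-d}$ and $\mathcal E(S)>\eta s^3$. We show that, for large $n$, it is $c$-clustered with $c>0$ depending only on $\varepsilon$.

Lemma 2.3 gives a flat $V$ with $|V|\le s$ and $|S\cap V|\ge c_*s$, where $c_*\in(0,1]$ is absolute. Put $C=4/c_*$.

Suppose first that $s\ge Cn\log n$. Then
$$n(\dim V+1)\le n(\log s+1)\le c_*s/2,$$
so $p$ is $(c_*/2)$-clustered.

Suppose instead that $s<Cn\log n$. Then $s\,\delta(p)\le2C$, and we apply Claim 3.4 with $\rho=2C$ and $\theta=\varepsilon/(2C)$. It gives a flat $U$ with $|U|\le Ds$ and
$$|S\cap U|\ge(1+\varepsilon/2)\,n\log n,\qquad n(\dim U+1)\le(1+o(1))\,n\log n .$$
The difference of the two left-hand sides is at least $\varepsilon n\log n/4\ge\varepsilon s/(4C)$.

In both cases $p$ is $c$-clustered with $c=\min\{c_*/2,\ 1/D,\ \varepsilon/(4C)\}$. By Claims 3.2 and 3.3,
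$$\mathbb P\big(\operatorname{dns}^w(f)<2^{n-d}\big)\le\sum_{s\ge n\log n}\big(2^{-cs+o(s)}+2^{-s/2}\big)=2^{-\Omega_\varepsilon(n\log n)}.\qquad∎$$

We conclude with the exact value and its meaning for strong representations.

**Theorem 3.5.** *Let $K_n=2^{n-\lfloor\log(n\log n)\rfloor}$. With probability $1-o(1)$,*
$$K_n/2\le\operatorname{dns}^w(f)\le K_n .$$
*Moreover, there is a set of integers $n$ of natural density one along which $\operatorname{dns}^w(f)=K_n$ with probability $1-o(1)$. For these $n$, almost every $f$ keeps a strong representation after any $K_n-1$ monomials are forbidden, and has none after a suitable set of $K_n$ monomials is forbidden.*

*Proof.* Let $d_n=\lfloor\log(n\log n)\rfloor$. The first assertion follows from Theorem 3.1(a), and from Theorem 3.1(b) with $d=d_n+1$ and $\varepsilon=1$.

For fixed $\varepsilon$, Theorem 3.1(b) applies with $d=d_n$ unless $2^a/(1+\varepsilon)<n\log n<2^a$ for some integer $a$. For each $a$, these exceptions lie in an interval whose endpoints have ratio at most $1+\varepsilon$. The right endpoints grow geometrically with $a$, so the exceptions have upper density $O(\varepsilon)$. Letting $\varepsilon$ tend to zero sufficiently slowly with $n$ gives the second assertion.

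Finally, by Gordan's theorem of the alternative, a subspace of $\mathbb R^G$ contains a function $g$ with $fg>0$ everywhere if and only if its orthogonal complement contains no nonzero $p$ with $fp\ge0$. Apply this to the span of the permitted monomials, whose orthogonal complement is the span of the forbidden ones. ∎
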